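\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=30truemm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*),font=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\numberwithin{equation}{section}

\title[The Mertens-type conjecture in arbitrary degree]{On the Mertens-type conjecture for number fields of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11N56; Secondary: 11R29, 11R42}

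\begin{document}

\begin{abstract}
Hu, Kaneko, Martin and Schildkraut disproved the number field analogue of the Mertens conjecture when the degree is fixed and the discriminant is sufficiently large. We give a disproof that is uniform in the degree $n$. It covers every number field whose root discriminant is not within $O((\log n/n)^{1/3})$ of the Odlyzko--Serre constant of its signature. For Galois fields of large degree, we show that the conjectured bound is exceeded by a factor of at least $\exp(n^{1/4-o(1)})$. All results are unconditional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $n=r_1+2r_2$, with signature $(r_1,r_2)$ and absolute discriminant $D_K$. Write $\mu_K(m)$ for the sum of the M\"obius function over the integral ideals of norm $m$. The \emph{Mertens function} of $K$ is
\[
M_K(x)=\sum_{m\le x}\mu_K(m),
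\]
with the last term halved when $x$ is an integer. Partial summation relates it to the Dedekind zeta function:
\begin{equation}\label{eq:mellin}
\frac1{s\zeta_K(s)}=\int_1^\infty M_K(x)x^{-s-1}\,dx\qquad(\Real s>1).
\end{equation}
This paper concerns lower bounds for
\[
B_K=\limsup_{x\to\infty}\frac{|M_K(x)|}{\sqrt x}\in[0,\infty].
\]

\subsection{The na\"ive Mertens-type conjecture in unbounded degree}
Mertens predicted that $|M_\QQ(x)|\le\sqrt x$. Ingham \cite{Ing42} showed that $B_\QQ=\infty$ if the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\QQ$, and Odlyzko and te Riele \cite{OtR85} proved by a large computation that $B_\QQ>1$. Hu, Kaneko, Martin and Schildkraut \cite{HKMS21} put forward the following statement as the target for a disproof over other fields.

\begin{conj*}[The na\"ive Mertens-type conjecture over $K$]
$B_K\le1$.
\end{conj*}

Adapting a method of Jurkat \cite{Jur73}, they disproved it for every quadratic field other than $\QQ(\sqrt{-3})$ and $\QQ(\sqrt5)$, and for all fields of a fixed signature whose discriminant exceeds a threshold \cite[Theorems 1.1 and 1.2]{HKMS21}. We know of no later improvement. The dependence of the threshold on the signature is unspecified, so their theorem allows exceptions in every degree, with no uniform bound on the root discriminant $D_K^{1/n}$.

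We show that the threshold can be taken, asymptotically, to be the lower bound that the Riemann hypothesis imposes on \emph{all} discriminants. With $\gamma$ denoting Euler's constant, put
\begin{equation}\label{eq:E}
E_K=\log D_K-r_1\log\bigl(8\pi e^{\gamma+\pi/2}\bigr)-2r_2\log\bigl(8\pi e^{\gamma}\bigr).
\end{equation}
Here $8\pi e^{\gamma+\pi/2}=215.33\ldots$ and $8\pi e^\gamma=44.76\ldots$. The Odlyzko--Serre bound (Theorem \ref{thm:serre}) states that $E_K\ge-o(n)$ as $n\to\infty$ if $\zeta_K(s)$ satisfies the Riemann hypothesis.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that the na\"ive Mertens-type conjecture is false over every number field $K$ of degree $n\ge2$, except possibly when
\begin{equation}\label{eq:window}
-Cn^{2/3}(\log n)^{1/3}\le E_K\le C(n\log n)^{1/2}.
\end{equation}
\end{thm}

In the next statement, fields of all degrees are counted together.

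\begin{cor}\label{cor:main}
The na\"ive Mertens-type conjecture is false over
\begin{enumerate}
\item every number field whose root discriminant exceeds a certain absolute constant;
\item all but finitely many number fields with $|E_K|\ge\epsilon n$, for each fixed $\epsilon>0$, and in particular all but finitely many with $D_K\ge215.4^{r_1}\,44.8^{2r_2}$;
\item all but finitely many CM fields.
\end{enumerate}
\end{cor}

\begin{rmk}
Thus the conjecture holds for at most finitely many number fields, unless the Odlyzko--Serre bound is asymptotically attained, and attained with a power saving in the error term. To our knowledge, no sequence of fields with $n\to\infty$ and $E_K=o(n)$ has been found. For comparison, the totally complex towers of \cite{HMR21} have root discriminant about $78.4$. We do not prove that \eqref{eq:window} has only finitely many solutions, nor do we settle the two remaining quadratic fields.
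\end{rmk}

As in \cite{HKMS21}, the disproof for large discriminants comes from the positivity of a sum $M_K^*(1)$ of residues at the trivial zeros. Two new steps make this uniform in $n$. First, we show that the conjecture itself forces bounds for $\zeta_K(s)$ to the right of the critical line which do not involve $D_K$. Second, we treat all the residues at once, by writing $M_K^*(1)$ as the integral of a positive function along a path of steepest descent. Small discriminants are handled by combining the first step with a potential-theoretic argument. The proofs occupy Section \ref{sec:disproof}.

\subsection{Large oscillations over Galois fields}
If $K/\QQ$ is Galois and non-abelian, then $\zeta_K(s)$ has multiple nontrivial zeros \cite{HKMS22}, so that $B_K=\infty$; see \cite[Corollary 2.11]{HKMS21}. For abelian fields the zeros are expected to be simple. Our uniform bounds show that the conjecture nevertheless fails by a large factor.

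\begin{thm}\label{thm:galois}
There is an absolute constant $c>0$ such that every Galois extension $K/\QQ$ of sufficiently large degree $n$ satisfies
\[
B_K\ge\exp\Bigl(\frac{c\,n^{1/4}}{(\log n)^2}\Bigr).
\]
If $K$ is a cyclotomic field, then $n^{1/4}$ may be replaced by $n^{1/2}$. Moreover, the na\"ive Mertens-type conjecture is false over all but finitely many Galois extensions of $\QQ$.
\end{thm}

The proof is in Section \ref{sec:galois}. Three technical statements are proved separately in Section \ref{sec:details}.

\section{Preliminaries}

\subsection{Notation and conventions}
The following notation is fixed for the whole paper.
\begin{itemize}
\item $K$ has degree $n\ge2$, and we abbreviate $D=D_K$ and $E=E_K$.
\item The complex variables $s$ and $w=u+it$ are related by $s=\frac12+w$. The symbol $\int_{(\delta)}$ denotes integration upward along the line $u=\delta$.
\item $G(s)=\bigl(\pi^{-s/2}\Gamma(s/2)\bigr)^{r_1}\bigl(2(2\pi)^{-s}\Gamma(s)\bigr)^{r_2}$.
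\item Implied constants are absolute, unless a dependence is shown by a subscript.
\end{itemize}
We work with the functions
\[
F(w)=\frac1{s\zeta_K(s)},\qquad Z(w)=(s-1)\zeta_K(s),\qquad
\chi(w)=D^{-w}\frac{G(\frac12-w)}{G(\frac12+w)},\qquad \Psi=\frac{\chi}{Z}.
\]

\subsection{Analytic properties of Dedekind zeta functions}
The entire function $\xi_K(s)=s(s-1)D^{s/2}G(s)\zeta_K(s)$ is invariant under $s\mapsto1-s$. In our notation this reads
\begin{equation}\label{eq:fe}
F(-w)=-\Psi(w)=\chi(w)\,\frac{\frac12+w}{\frac12-w}\,F(w).
\end{equation}
The zeros and poles of $\chi$ lie on the real rays $|w|\ge\frac12$, and $|\chi(it)|=1$. Off these rays we define $\log\chi$ by $\log\chi(0)=0$. The next lemma, proved in Section \ref{sec:details}, explains how $E$ enters the problem.

\begin{lem}\label{lem:gamma}
The function $\chi$ has the following properties.
\begin{enumerate}
\item There is a real number $\kappa\asymp n$ such that $\frac{\chi'}{\chi}(w)=-E+3\kappa w^2+O(n|w|^4)$ for $|w|\le\frac14$.
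\item For $0<u<\frac12$, the modulus $|\chi(u+it)|$ decreases as $|t|$ increases.
\item For $0<t\le2u$, we have $\Imag\frac{\chi'}{\chi}(w)\ge c_0nut/(1+u)^2$, with $c_0>0$ absolute.
\item For $t=2u>0$, we have $\Imag\log\chi(w)\le-Et$.
\item There is a constant $C_K$ such that $\chi(w)\ll_K(C_K/|w|)^{nu}$ whenever $u>0$ and either $|t|\ge1$ or $u$ is an integer.
\end{enumerate}
\end{lem}

We also use two standard consequences of the Riemann hypothesis, and the asymptotic lower bounds for discriminants.

\begin{lem}[see {\cite[Lemmas 5.4 and 2.4]{HKMS21}}]\label{lem:RH}
Assume the Riemann hypothesis for $\zeta_K(s)$, and let $\delta,\epsilon>0$.
\begin{enumerate}
\item For $u\ge\delta$ and $|t|\ge1$, we have $|\zeta_K(s)|^{\pm1}\ll_{K,\delta,\epsilon}|t|^\epsilon$.
\item There is a sequence $T_j\to\infty$ with $1/\zeta_K(\sigma+iT_j)\ll_{K,\epsilon}T_j^\epsilon$ for $-1\le\sigma\le2$.
\end{enumerate}
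\end{lem}

\begin{thm}[Odlyzko, Serre; see {\cite[\S2]{Odl90}}]\label{thm:serre}
Let $\epsilon>0$, and let $n$ be sufficiently large in terms of $\epsilon$. If $\zeta_K(s)$ satisfies the Riemann hypothesis, then $E_K\ge-\epsilon n$. Unconditionally, if $K$ is totally real, then $D_K^{1/n}\ge60$.
\end{thm}

\subsection{The completed Mertens function}
Suppose that $B_K<\infty$. Then $h(y)=e^{-y/2}M_K(e^y)$ is bounded and vanishes for $y<0$, and \eqref{eq:mellin} gives
\begin{equation}\label{eq:laplace}
F(w)=\int_0^\infty h(y)e^{-wy}\,dy\ll_K\frac1u\qquad(u>0).
\end{equation}
Hence $\zeta_K(s)$ satisfies the Riemann hypothesis, its nontrivial zeros $\rho$ are simple, and the residues $1/(\rho\zeta_K'(\rho))$ are bounded. In particular $Z$ has no zeros in $u>0$ and is positive on the positive real axis. We take $\log Z$ to be real there.

Following \cite{Jur73,HKMS21}, set
\[
M_K^*(x)=-\sum_{k=0}^\infty\res_{s=-k}\frac{x^s}{s\zeta_K(s)},\qquad g(y)=e^{-y/2}M_K^*(e^y).
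\]
Part (b) below is Jurkat's principle, in the form given in \cite[Proposition 3.3]{HKMS21}. Section \ref{sec:details} contains a short proof.

\begin{prop}\label{prop:jurkat}
Suppose that $B_K<\infty$.
\begin{enumerate}
\item For $0<\delta<\frac12$ and $y\in\RR$,
\[
g(y)=\frac1{2\pi i}\int_{(\delta)}\Psi(w)e^{-wy}\,dw=-\frac1{2\pi i}\int_{(-\delta)}F(w)e^{wy}\,dw.
\]
The integrals converge absolutely, so $g$ is continuous and $g(y)\ll_{K,\delta}e^{-\delta y}$ on $\RR$.
\item For all $y\in\RR$, we have $|h(y)+g(y)|\le B_K$.
\end{enumerate}
\end{prop}

Letting $y\to0^+$ in (b), and then considering the jump at $y=\log m$, we obtain
\begin{equation}\label{eq:jumps}
1+M_K^*(1)\le B_K,\qquad |\mu_K(m)|\le2B_K\sqrt m\quad(m\ge1).
\end{equation}
The second inequality controls the Euler product with no reference to the degree.

\begin{lem}\label{lem:right}
Let $\max(2,B_K)\le B<\infty$. Then $|\log\zeta_K(s)|\le2\log(6B)$ for $\Real s\ge3$.
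\end{lem}

\begin{proof}
For a prime $p$, put $Q_p(X)=\sum_j\mu_K(p^j)X^j$ and $A_p=\sum_j|\mu_K(p^j)|p^{-2j}$. The polynomial $Q_p$ is a product of factors $1-X^f$. Hence $\log A_p-\log|Q_p(X)|$ is a non-negative harmonic function on $|X|<p^{-2}$, equal to $\log A_p$ at the origin. By Harnack's inequality its value at $p^{-3}$ is at most $3\log A_p$, which means that $Q_p(p^{-3})^{-1}\le A_p^2$. Multiplicativity and \eqref{eq:jumps} now give
\[
\zeta_K(3)^{1/2}\le\prod_pA_p=\sum_{m\ge1}\frac{|\mu_K(m)|}{m^2}\le2B\zeta(\tfrac32)\le6B.
\]
Finally, $|\log\zeta_K(s)|\le\log\zeta_K(3)$ for $\Real s\ge3$.
\end{proof}

\section{Uniform failure of the na\"ive Mertens-type conjecture}\label{sec:disproof}

There is nothing to prove when $B_K=\infty$. Throughout this section we therefore assume that $B_K<\infty$, and we put $B=\max(2,B_K)$.

\subsection{The general estimate}
Proposition \ref{prop:jurkat} bounds $h+g$, whereas $F$ is the Laplace transform of $h$ alone. We separate the two by showing that the functional equation acts as a contraction in a suitable weighted norm.

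\begin{prop}\label{prop:key}
Let $0<\delta\le\frac14$. Let $v$ be bounded, continuous and non-negative on $u\ge-\delta$, and harmonic in the interior. Suppose that
\begin{equation}\label{eq:barrier}
\log|\chi(\delta+it)|+v(\delta+it)-v(-\delta+it)\le-6\delta\qquad(t\in\RR).
\end{equation}
Then
\[
\log|Z(w)|\ge-v(w)-\log(12B/\delta^2)\qquad(u\ge\delta).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:jurkat}(a), the function $P(w)=-\int_0^\infty g(y)e^{-wy}\,dy$ is holomorphic in $u>-\frac12$ and bounded in $u\ge-\delta$. The same proposition and Fourier inversion give $F(w)=-\int_\RR g(y)e^{-wy}\,dy$ for $-\frac12<u<0$. Together with \eqref{eq:laplace}, this yields
\[
F(w)-P(w)=
\begin{cases}
\phantom{-}\int_0^\infty(h+g)(y)e^{-wy}\,dy&\text{if }u>0,\\[2pt]
-\int_{-\infty}^0(h+g)(y)e^{-wy}\,dy&\text{if }-\frac12<u<0.
\end{cases}
\]
Thus $|F-P|\le B/\delta$ on both lines $u=\pm\delta$.

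Let $S$ be the supremum of $|P|e^{-v}$ over $u\ge-\delta$, which is finite. Since $\log|P|-v$ is subharmonic and bounded above, the Phragm\'en--Lindel\"of principle shows that $S$ is also the supremum over the line $u=-\delta$. On $u=\delta$ we have
\[
\left|\frac{\frac12+w}{\frac12-w}\right|\le\frac{1+2\delta}{1-2\delta}\le\min(3,e^{5\delta}).
\]
So \eqref{eq:fe}, \eqref{eq:barrier} and the symmetry $|F(\bar w)|=|F(w)|$ give
\[
|F(-\delta+it)|e^{-v(-\delta+it)}\le e^{-\delta}|F(\delta+it)|e^{-v(\delta+it)}\le e^{-\delta}(S+B/\delta).
\]
Consequently $S\le e^{-\delta}S+2B/\delta$. As $1-e^{-\delta}\ge7\delta/8$, we get $S\le3B/\delta^2$. On the line $u=\delta$ it follows that
\[
|Z|^{-1}e^{-v}\le3|F|e^{-v}\le12B/\delta^2.
\]
By Lemma \ref{lem:RH}(a), $1/Z$ is bounded in $u\ge\delta$. A second application of the Phragm\'en--Lindel\"of principle extends the bound for $|Z|^{-1}e^{-v}$ to that half-plane.
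\end{proof}

When $E$ is large enough, no weight is needed.

\begin{cor}\label{cor:key}
There is an absolute constant $C_1$ with the following property. Suppose that $0<\delta\le\frac14$ and $E\ge C_1n\delta^2+6$, and put $L=\log(B/\delta)$. Then $|Z(w)|\ge\delta^2/(12B)$ for $u\ge\delta$, and
\begin{gather}
(\log Z)^{(j)}(w)\ll\frac{L(1+|w|)^2}{u^{j+1}}\qquad(u\ge2\delta,\ j=1,2),\label{eq:deriv}\\
\int_\RR\Bigl|\frac{Z'}{Z}(2\delta+it)\Bigr|\frac{dt}{1+t^2}\ll\frac L\delta.\label{eq:mean}
\end{gather}
\end{cor}

\begin{proof}
Lemma \ref{lem:gamma}(a),(b) give $\log|\chi(\delta+it)|\le-E\delta+O(n\delta^3)$, so \eqref{eq:barrier} holds with $v=0$. Therefore $\ell=\log Z+\log(12B/\delta^2)$ has non-negative real part in $u\ge\delta$. Moreover $\ell(\frac52)\ll L$ by Lemma \ref{lem:right}. For $u\ge2\delta$, Harnack's inequality in the half-plane gives
\[
\Real\ell(w)\le\frac{|w+\frac52-2\delta|^2}{(u-\delta)(\frac52-\delta)}\,\ell(\tfrac52)\ll\frac{L(1+|w|)^2}{u}.
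\]
Carath\'eodory's inequality on the disc of radius $u-\delta$ about $w$ gives $\ell^{(j)}(w)\ll u^{-j}\Real\ell(w)$, and \eqref{eq:deriv} follows. A non-negative harmonic function dominates the Poisson integral of its boundary values, so $\int_\RR\Real\ell(2\delta+it)(1+t^2)^{-1}\,dt\ll\ell(\frac52)$. Carath\'eodory's inequality with $j=1$ now gives \eqref{eq:mean}.
\end{proof}

\subsection{Fields above the Odlyzko--Serre bound}

\begin{prop}\label{prop:above}
There is an absolute constant $C$ such that $M_K^*(1)>0$ whenever $B_K\le2$ and $E\ge C(n\log n)^{1/2}$.
\end{prop}

\begin{proof}
We choose three absolute constants in turn: a large $A\ge1$, then $n_0\ge3$ such that $A(\log n/n)^{1/4}\le\frac1{20}$ for $n\ge n_0$, and finally a large $C$.

Suppose first that $n\ge n_0$, and set $\delta=A(\log n/n)^{1/4}$. Then $n\delta^2\ge1$ and $E\ge CA^{-2}n\delta^2$. So Corollary \ref{cor:key} applies, with $L\ll\log n=A^{-4}n\delta^4$. We study the phase
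\[
\Theta(u,t)=\Imag\bigl(\log\chi(w)-\log Z(w)\bigr)
\]
of $\Psi$ in the region $\Omega=\{u\ge2\delta,\ 0<t\le2u\}$. Both $\log Z$ and $Z'/Z$ are real on the real axis. Integrating \eqref{eq:deriv} vertically from there, we find for $w\in\Omega$ that
\begin{align}
\Imag\log Z(w)&\ll\frac{Lt(1+u)^2}{u^2}\ll\frac{Lt}{\delta^2}\ll n\delta^2t,\label{eq:argZ}\\
\Imag\frac{Z'}{Z}(w)&\ll\frac{Lt(1+u)^2}{u^3}\ll\frac{L}{\delta^4}\cdot\frac{ut}{(1+u)^2}\ll\frac1{A^4}\cdot\frac{nut}{(1+u)^2}.\notag
\end{align}
The implied constants do not depend on $A$. For $A$ large, Lemma \ref{lem:gamma}(c) therefore gives
\begin{equation}\label{eq:monotone}
\frac{\partial\Theta}{\partial u}\ge\frac{c_0}{2}\cdot\frac{nut}{(1+u)^2}\qquad\text{in }\Omega.
\end{equation}
In particular, for each $t>0$, the phase increases strictly to $+\infty$ as $u\to\infty$.

The left boundary of $\Omega$ is $u=\max(2\delta,t/2)$. On its vertical part, Lemma \ref{lem:gamma}(a) gives $\Imag\log\chi(w)=-Et+O(n\delta^2t)$. On its slanted part, Lemma \ref{lem:gamma}(d) applies. Using \eqref{eq:argZ} and taking $C$ large, we get
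\begin{equation}\label{eq:left}
\Theta\le-Et/2<0\qquad\text{on the left boundary of }\Omega.
\end{equation}
Hence for each $t>0$ there is a unique $u_*(t)>\max(2\delta,t/2)$ with $\Theta(u_*(t),t)=0$. The function $u_*$ is smooth by \eqref{eq:monotone}, and by construction
\[
\Psi(u_*(t)+it)>0.
\]

We check that this curve meets the real axis to the left of the poles of $\Psi$. For $0<u<\frac12$, the quotient $\Theta(u,t)/t$ extends real-analytically across $t=0$, where its value is $\Psi'(u)/\Psi(u)$. This value is negative at $u=2\delta$ by \eqref{eq:left}, and it has positive derivative on $[2\delta,\frac12)$ by \eqref{eq:monotone}. It tends to $+\infty$ as $u\to\frac12$, since $\Psi$ has a pole there. By the implicit function theorem, $u_*$ extends smoothly to $t=0$, with $2\delta<u_*(0)<\frac12$.

By Proposition \ref{prop:jurkat}(a) and conjugate symmetry,
\[
M_K^*(1)=g(0)=\frac1\pi\Imag\int_\delta^{\delta+i\infty}\Psi(w)\,dw.
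\]
We replace the path by the real segment $[\delta,u_*(0)]$ followed by the curve $u_*(t)+it$. No pole is crossed, and $\int_\delta^\infty|\Psi(u+iT)|\,du\to0$ as $T\to\infty$ by Lemmas \ref{lem:gamma}(e) and \ref{lem:RH}(a). Since $\Psi$ is real on the whole new path,
\[
M_K^*(1)=\frac1\pi\int_0^\infty\Psi(u_*(t)+it)\,dt>0.
\]

Now suppose that $n<n_0$, so that only finitely many signatures occur. For $C$ large, Corollary \ref{cor:key} applies with $\delta=\frac18$. It gives $1/Z\ll1$ on the line $u=1$. Together with Lemma \ref{lem:right}, it also gives $\log Z\ll1$ on the disc $|w-\frac12|\le\frac14$. With $z=\frac12-w$ and $r=r_1+r_2$, write
\[
\Psi(w)=D^{-1/2}D^zz^{-r}H(z),\qquad H(z)=\frac{z^rG(z)}{G(1-z)Z(\frac12-z)}.
\]
Then $H$ is holomorphic and $O(1)$ on $|z|\le\frac14$, and $H(0)$ is positive and $\gg1$. Stirling's formula gives $\chi(1+it)\ll D^{-1}(1+|t|)^{-2}$. Moving the line in Proposition \ref{prop:jurkat}(a) to $u=1$, we obtain
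\begin{align*}
M_K^*(1)&=D^{-1/2}\res_{z=0}\frac{D^zH(z)}{z^r}+O(D^{-1})\\
&=\frac{(\log D)^{r-1}}{D^{1/2}}\left(\frac{H(0)}{(r-1)!}+O\Bigl(\frac1{\log D}\Bigr)\right).
\end{align*}
Since $\log D\ge E\ge C$, this is positive when $C$ is large.
\end{proof}

\subsection{Fields below the Odlyzko--Serre bound}
When $E<0$, we have $|\chi|>1$ just to the right of the origin, so Proposition \ref{prop:key} needs a weight. We use the profile $(\tau^2-t^2)^{3/2}$, which is familiar from the obstacle problem for the half-Laplacian. For $0<\tau\le1$, define
\begin{align*}
W(t)&=\max(\tau^2-t^2,0)^{3/2},& V(w)&=(w^2+\tau^2)^{3/2}-w^3-\tfrac32\tau^2w,\\
q(t)&=\Real V'(it),& R(t)&=\frac{3t^2-\frac32\tau^2+\tau^4}{(1+t^2/9)^2}.
\end{align*}
Here $V$ is defined by the principal branch in $u>0$, and $V$ and $V'$ are extended to $u=0$ by continuity. The following elementary facts are verified in Section \ref{sec:details}.

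\begin{lem}\label{lem:weight}
For $0<\tau\le1$, these functions satisfy the following.
\begin{enumerate}
\item $V$ is bounded in $u\ge0$, and $\Real V$ is the Poisson integral of $W$. In particular $\Real V\ge0$.
\item $|V'(w)|\le\frac32\min(\tau^2,\tau^4/|w|^2)$ and $|V'(u+it)-V'(it)|\le6\sqrt u$.
\item $q(t)=3t^2-\frac32\tau^2$ for $|t|\le\tau$, and $q(t)\le q(\tau)$ for all $t$.
\item $R\ge q$ on $\RR$, and $R-q\le2\tau^4$ on $[-\tau,\tau]$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:below}
There is an absolute constant $C$ such that $E\ge-Cn^{2/3}(\log(nB))^{1/3}$.
\end{prop}

\begin{proof}
Suppose that $a=-E$ exceeds $Cn^{2/3}(\log(nB))^{1/3}$, with $C$ large. Since $a\le6n$ by \eqref{eq:E}, both $a$ and $n$ are large. With $\kappa$ as in Lemma \ref{lem:gamma}, set
\[
\tau=\sqrt{a/\kappa},\qquad\delta=n^{-2},\qquad v(w)=\tfrac12\kappa\Real V(w+\delta).
\]
Recall that $\zeta_K(s)$ satisfies the Riemann hypothesis. By Theorem \ref{thm:serre}, we may therefore make $\tau$ as small as we please by enlarging $C$.

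We first verify \eqref{eq:barrier}. For $|t|\le\tau$, Lemma \ref{lem:gamma}(a) and $|\chi(it)|=1$ give
\[
\log|\chi(\delta+it)|=\delta\bigl(a-3\kappa t^2+O(a\tau^2+1)\bigr).
\]
For all $t$, Lemma \ref{lem:weight}(b) gives
\[
v(\delta+it)-v(-\delta+it)=\delta\bigl(\kappa q(t)+O(1)\bigr).
\]
So for $|t|\le\tau$ the left side of \eqref{eq:barrier} is $\delta(-a/2+O(a\tau^2+1))\le-6\delta$. The same upper bound holds for $|t|>\tau$, because $|\chi(\delta+it)|$ and $q(t)$ are then at most their values at $\tau$. Proposition \ref{prop:key} and Lemma \ref{lem:weight}(b) now show that $U(t)=\log|Z(\delta+it)|$ satisfies
\begin{equation}\label{eq:U}
-U(t)\le\tfrac12\kappa W(t)+O(\log(nB))\qquad(t\in\RR).
\end{equation}

We shall bound from both sides the integral
\[
I=\int_\RR W(t)\Real\frac{Z'}{Z}(\delta+it)\,dt.
\]
The lower bound uses the positivity behind the discriminant bounds of Stark and Odlyzko, namely $\Real(\xi_K'/\xi_K)(s)=\sum_\rho\Real(s-\rho)^{-1}>0$ for $u>0$. We have
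\[
\frac{\xi_K'}{\xi_K}(s)=\frac1s+\frac{\log D}2+\frac{G'}{G}(s)+\frac{Z'}{Z}(w),\qquad
\frac{\chi'}{\chi}(it)=-\log D-2\Real\frac{G'}{G}(\tfrac12+it),
\]
and $(G'/G)'(s)\ll n$ for $u\ge0$. Hence, for $|t|\le\tau$,
\[
\Real\frac{Z'}{Z}(\delta+it)\ge\frac12\frac{\chi'}{\chi}(it)-O(1)\ge\frac{a-3\kappa t^2}2-O(a\tau^2+1).
\]
Since $\int W=3\pi\tau^4/8$ and $\int t^2W=\pi\tau^6/16$, it follows that
\begin{equation}\label{eq:Ilower}
I\ge\frac{3\pi\tau^4}8\Bigl(\frac a4-O(a\tau^2+1)\Bigr)\ge\frac{\kappa\tau^6}{4}.
\end{equation}

For the upper bound, note that $\log|Z(w)|\ll_K\log(2+|w|)$ in $u\ge\delta$, by Lemma \ref{lem:RH}(a). Thus $\log|Z(\delta+w)|$ is the Poisson integral of $U$. By Lemma \ref{lem:weight}(a) and Fubini's theorem,
\[
\int_\RR W(t)\log|Z(\delta+u+it)|\,dt=\int_\RR U(t)\Real V(u+it)\,dt\qquad(u\ge0).
\]
We differentiate at $u=0$, using Lemma \ref{lem:weight}(b) for dominated convergence, and get
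\[
I=\int_\RR Uq=\int_\RR UR+\int_\RR(-U)(R-q).
\]
The function $R$ is a linear combination, with bounded coefficients, of $(9+t^2)^{-1}$ and $(9+t^2)^{-2}$. It is therefore such a combination of the Poisson kernel $u/(\pi(u^2+t^2))$ and its $u$-derivative at $u=3$. So $\int UR$ is a bounded combination of $\log Z(3+\delta)$ and $(Z'/Z)(3+\delta)$. Both are $O(\log B)$, by Lemma \ref{lem:right} and Cauchy's estimate.

In the last integral we have $R-q\ge0$, so we may insert \eqref{eq:U}. Lemma \ref{lem:weight} gives $\int(R-q)\ll1$ and $\int W(R-q)\ll\tau^8$. Therefore
\[
I\le O\bigl(\kappa\tau^8+\log(nB)\bigr).
\]
As $\tau$ is small, comparison with \eqref{eq:Ilower} yields $\kappa\tau^6\ll\log(nB)$. Thus $a^3=\kappa^3\tau^6\ll n^2\log(nB)$, which is a contradiction for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $B_K\le1$. Then $M_K^*(1)\le0$ by \eqref{eq:jumps}, so Proposition \ref{prop:above} gives the upper bound in \eqref{eq:window}. Proposition \ref{prop:below}, with $B=2$, gives the lower bound.
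\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{eq:E} and \eqref{eq:window}, a field over which the conjecture holds has $\log D_K\le(6+C)n$. This proves (a). By Hermite's theorem, it also shows that such fields of bounded degree are finite in number. If $|E_K|\ge\epsilon n$, then \eqref{eq:window} bounds $n$, and (b) follows. A CM field is totally complex, and its root discriminant is at least that of its maximal totally real subfield. By Theorem \ref{thm:serre}, this is at least $60>44.8$ when the degree is large. So (c) follows from (b).
\end{proof}

\section{Proof of Theorem \ref{thm:galois}}\label{sec:galois}

We may assume that $B_K<\infty$, and we again put $B=\max(2,B_K)$. The nontrivial zeros of $\zeta_K(s)$ are then simple. The zeta function of a non-abelian Galois extension has multiple nontrivial zeros \cite{HKMS22}, so $K$ is abelian. The first step is a prime ideal theorem in which $\log B$ takes the place usually held by $\log D$.

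\begin{lem}\label{lem:pnt}
If $K$ is abelian of sufficiently large degree and $x\ge e^8$, then
\begin{equation}\label{eq:pnt}
\sum_{N\mathfrak p^j\le x}\Bigl(1-\frac{N\mathfrak p^j}{x}\Bigr)\log N\mathfrak p=\frac x2+O\bigl(\sqrt x\,(\log x)\log(B\log x)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The discriminant $D$ is the product of the conductors of $n$ distinct primitive Dirichlet characters. At most $n/2$ of these have conductor at most $\sqrt{n/2}$, so $D\ge(n/2)^{n/4}$. For large $n$ we therefore have $E\ge C_1n+6$, and Corollary \ref{cor:key} applies with $\delta=1/\log x$. By Mellin inversion, the sum in \eqref{eq:pnt} equals
\[
\frac1{2\pi i}\int_{(1)}\Bigl(\frac1{s-1}-\frac{Z'}{Z}(w)\Bigr)\frac{x^s}{s(s+1)}\,dw.
\]
The first term contributes $x/2+O(1)$. In the second we move the line to $u=2\delta$. This is permitted because Lemma \ref{lem:RH}(a) implies $Z'/Z\ll_{K,\delta}\log(2+|t|)$ in the strip $2\delta\le u\le1$. The estimate \eqref{eq:mean} then gives the error term.
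\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
For a rational prime $p$, write $n=e_pf_pg_p$, where $g_p$ is the number of primes above $p$ and $q_p=p^{f_p}$ is their common norm. Then $(1-X)^{g_p}=\sum_j\mu_K(q_p^j)X^j$. Taking $X=-1/(2\sqrt{q_p})$ and using \eqref{eq:jumps}, we get $(1+1/(2\sqrt{q_p}))^{g_p}\le4B$. Hence
\begin{equation}\label{eq:gp}
g_p\ll\sqrt{q_p}\,\log B.
\end{equation}
The primes above $p$ contribute to \eqref{eq:pnt} only if $q_p\le x$, and they then contribute at most $g_p\log x\ll\sqrt x\,(\log x)\log B$. So if $\sqrt n\le x\le n$ and only $O(\log n)$ primes $p$ have $q_p\le x$, then Lemma \ref{lem:pnt} gives
\begin{equation}\label{eq:few}
\log B\gg\frac{\sqrt x}{(\log n)^2}.
\end{equation}

Take $x=\sqrt n$. If every prime with $q_p\le x$ divides $n$, then \eqref{eq:few} applies. Otherwise some $p\nmid n$ has $q_p\le x$. By the Kronecker--Weber theorem $e_p$ divides $p-1$, so $e_pf_p\le pf_p\le q_p\le\sqrt n$. Thus $g_p\ge\sqrt n$, and \eqref{eq:gp} gives $\log B\gg n^{1/4}$. In both cases $\log B\gg n^{1/4}/(\log n)^2$. For large $n$ this forces $B=B_K$, and the first assertion follows.

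If $K$ is cyclotomic, then only $O(\log n)$ primes ramify, and we take $x=n$. Either \eqref{eq:few} applies, or some unramified $p$ has $q_p\le n$. In the latter case $g_p=n/f_p\gg n/\log n$, and \eqref{eq:gp} gives $\log B\gg\sqrt n/\log n$. This proves the second assertion.

Finally, the Galois fields with $B_K\le1$ have bounded degree by the first assertion, and then bounded discriminant by Theorem \ref{thm:main}. They are therefore finite in number.
\end{proof}

\section{Proofs of analytic results}\label{sec:details}

\subsection{The gamma factor}

\begin{proof}[Proof of Lemma \ref{lem:gamma}]
Put $b_k=k+\frac12$ for $k\ge0$. Let $m_k=r_1+r_2$ for even $k$ and $m_k=r_2$ for odd $k$. Then $m_k\le n$ always, and $m_k\ge n/2$ for even $k$. The entire function $1/G(\frac12+w)$ has order one, and its zeros are the points $-b_k$, with multiplicity $m_k$. The values
\[
\frac{\Gamma'}{\Gamma}(\tfrac14)=-\gamma-\frac\pi2-3\log2,\qquad\frac{\Gamma'}{\Gamma}(\tfrac12)=-\gamma-2\log2
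\]
show that $E=\log D+2(G'/G)(\frac12)$. Hadamard's factorization therefore gives
\begin{equation}\label{eq:product}
\chi(w)=e^{-Ew}\prod_{k\ge0}\Bigl(\frac{b_k+w}{b_k-w}\,e^{-2w/b_k}\Bigr)^{m_k},\qquad
\frac{\chi'}{\chi}(w)=-E+\sum_{k\ge0}\frac{2m_kw^2}{b_k(b_k^2-w^2)}.
\end{equation}
Part (a) follows with $\kappa=\frac23\sum_km_kb_k^{-3}$. Part (b) follows from the identity
\[
\Bigl|\frac{b+w}{b-w}\Bigr|^2=1+\frac{4bu}{(b-u)^2+t^2}.
\]

For (c), we take imaginary parts in \eqref{eq:product}. When $0<t\le2u$,
\[
\Imag\frac{\chi'}{\chi}(w)=\sum_{k\ge0}\frac{4m_kb_kut}{|b_k^2-w^2|^2}\ge2nut\sum_{k\text{ even}}\frac{b_k}{(b_k^2+5u^2)^2}.
\]
At least $1+u$ even indices satisfy $1+u\le b_k\le5(1+u)$, and each contributes $\gg(1+u)^{-3}$ to the last sum.

For (d), we integrate \eqref{eq:product} along the segment from $0$ to $w$. With $z_k=w/b_k$,
\[
\log\chi(w)=-Ew+2\sum_{k\ge0}m_k\int_0^1\frac{z_k^3\lambda^2}{1-\lambda^2z_k^2}\,d\lambda.
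\]
Here $z_k$ has argument $\theta=\arctan2\in(\frac\pi3,\frac\pi2)$, so $1-\lambda^2z_k^2$ has argument in $(2\theta-\pi,0]$. Each integrand thus has argument in $[3\theta,\pi+\theta)\subset(\pi,2\pi)$, and its imaginary part is at most $0$.

For (e), the reflection and duplication formulae give
\[
\chi(w)^{-1}=D^w\bigl(2(2\pi)^{-s}\Gamma(s)\bigr)^n\Bigl(\cos\frac{\pi s}2\Bigr)^{r_1+r_2}\Bigl(\sin\frac{\pi s}2\Bigr)^{r_2}.
\]
In the stated range, the sine and the cosine have modulus $\gg e^{\pi|t|/2}$. Stirling's formula gives $|\Gamma(s)|\gg(|w|/e)^ue^{-\pi|t|/2}$, and (e) follows.
\end{proof}

\subsection{Jurkat's principle}

\begin{proof}[Proof of Proposition \ref{prop:jurkat}]
Lemmas \ref{lem:gamma}(e) and \ref{lem:RH}(a) give
\[
\Psi(w)\ll_{K,\delta,\epsilon}|w|^{-1+\epsilon}(C_K/|w|)^{nu}
\]
when $u\ge\delta$ and either $|t|\ge1$ or $u$ is an integer. So the two integrals in (a) converge absolutely, and the two expressions agree by \eqref{eq:fe}. The same bound lets us move the second line to $u=-N$, with $N\to\infty$ through the integers. The residues collected are those defining $M_K^*(e^y)$, which proves (a).

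For (b), let $\psi\ge0$ be smooth and compactly supported, with integral $1$. The transform $\widehat\psi(w)=\int\psi(y)e^{-wy}\,dy$ decays rapidly in vertical strips. By \eqref{eq:laplace}, part (a), and the residue theorem at the heights $\pm T_j$ of Lemma \ref{lem:RH}(b),
\begin{align*}
((h+g)*\psi)(y)&=\frac1{2\pi i}\Bigl(\int_{(\delta)}-\int_{(-\delta)}\Bigr)F(w)\widehat\psi(w)e^{wy}\,dw\\
&=\sum_\rho\frac{\widehat\psi(\rho-\frac12)}{\rho\zeta_K'(\rho)}\,e^{(\rho-1/2)y}.
\end{align*}
The numbers $1/(\rho\zeta_K'(\rho))$ are bounded, and there are $O_K(T\log T)$ zeros up to height $T$. So the series converges absolutely, and its sum is almost periodic in the sense of Bohr. The supremum of its modulus over $\RR$ therefore equals the limit superior as $y\to+\infty$. The latter is at most $B_K$, since $g(y)\to0$. Shrinking the support of $\psi$ to the origin proves (b) wherever $h$ is continuous. At a jump, $h$ is the mean of its one-sided limits, so (b) holds there too.
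\end{proof}

\subsection{The weight functions}

\begin{proof}[Proof of Lemma \ref{lem:weight}]
The binomial expansion shows that $V(w)\to0$ as $w\to\infty$ in $u\ge0$. Also $\Real V(it)=W(t)$, because $(w^2+\tau^2)^{3/2}$ is purely imaginary at $w=it$ when $|t|\ge\tau$. This proves (a).

Write $\omega=(w^2+\tau^2)^{1/2}$. Differentiation gives
\[
V'(w)=3w\omega-3w^2-\tfrac32\tau^2=-\tfrac32(\omega-w)^2,\qquad V''(w)=\frac{3(\omega-w)^2}{\omega}.
\]
The numbers $\omega$ and $w$ lie in the same closed quadrant, so
\[
|\omega+w|^2\ge|\omega|^2+|w|^2\ge\max(\tau^2,|w|^2).
\]
As $\omega-w=\tau^2/(\omega+w)$, the first bound in (b) follows. Next, $|\omega|^2=|w-i\tau||w+i\tau|\ge u\tau$, so $|V''(w)|\le3u^{-1/2}$. Integrating in $u$ gives the second bound. Part (c) follows from the formula for $V'$ and the bound $|V'|\le\frac32\tau^2$.

For (d), suppose first that $|t|\le\tau$, and put $\eta=1-(1+t^2/9)^{-2}\in[0,2\tau^2/9]$. Then $R-q=\tau^4(1-\eta)-q\eta$ and $|q\eta|\le\tau^4/3$, so $0\le R-q\le2\tau^4$. If $|t|\ge\tau$, then $q(t)\le3\tau^4/(2t^2)$ by (b), while
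\[
t^2\Bigl(1+\frac{t^2}9\Bigr)^2\Bigl(R(t)-\frac{3\tau^4}{2t^2}\Bigr)
=(t^2-\tau^2)\Bigl(3t^2+\frac{3\tau^2}2-\frac{\tau^4t^2}{54}\Bigr)+\tau^4t^2\Bigl(\frac23-\frac{\tau^2}{54}\Bigr).
\]
The right side is non-negative, which completes the proof.
\end{proof}

\section{Conclusions and questions}

The na\"ive Mertens-type conjecture is expected to be false over every number field. Theorem \ref{thm:main} falls short of this by the fields in the range \eqref{eq:window}. In each degree these form a finite list. The constant $C$ is effective, but we have not computed it. To rule out all large degrees by way of Theorem \ref{thm:main}, it would suffice to answer the following question affirmatively. It asks for much less than an improvement of the constants in the Odlyzko--Serre bound.

\begin{quest}
Does $E_K/(n\log n)^{1/2}$ tend to $+\infty$ with $n$, among the fields whose zeta function satisfies the Riemann hypothesis?
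\end{quest}

For a general field, Proposition \ref{prop:above} exceeds the conjectured bound only by the margin $M_K^*(1)$. The far larger oscillations of Theorem \ref{thm:galois} rely on the restricted way in which primes split in a Galois extension.

\begin{quest}
Does $B_K$ tend to infinity with $D_K$, as $K$ runs over all number fields?
\end{quest}

\end{document}
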